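# A short proof of Bessonov's theorem on the recurrence coefficients of Steklov measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessonov proved that if the measures with real recurrence coefficients $\{\alpha_k\}$ and $\{-\alpha_k\}$ both lie in the Steklov class, then $e^{2(\alpha_0+\dots+\alpha_k)}$ is a discrete Muckenhoupt weight. We give a one-page proof with an explicit constant. The Muckenhoupt product over an interval of length $N$ is controlled by an $N\times N$ block of the difference quotient operator, and this block is a sum of $N-1$ uniformly bounded matrices. The same proof applies to every even $A_2$ weight on the circle.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$, and let $\mu$ be a probability measure on $\mathbb T$ with infinite support. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$. Throughout, the recurrence (Verblunsky) coefficients $\alpha_k$ of $\mu$ are real, so $\alpha_k\in(-1,1)$. With $\rho_k=\sqrt{1-\alpha_k^2}$, the orthonormal polynomials $\varphi_k$ and their reversals $\varphi_k^*$ satisfy the Szegő recursion [8, §1.5]:

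$$
\rho_k\varphi_{k+1}=z\varphi_k-\alpha_k\varphi_k^*,\qquad
\rho_k\varphi_{k+1}^*=\varphi_k^*-\alpha_kz\varphi_k,\qquad
\varphi_0=\varphi_0^*=1. \tag{1}
$$

Let $\mu_{-1}$ be the probability measure with coefficients $\{-\alpha_k\}$, and put $s_k=\alpha_0+\dots+\alpha_k$. The Muckenhoupt characteristic of a positive sequence $g=(g_k)_{k\ge0}$ is

$$
[g]=\sup_{n>\ell\ge0}\Big(\frac1{n-\ell}\sum_{k=\ell}^{n-1}g_k\Big)\Big(\frac1{n-\ell}\sum_{k=\ell}^{n-1}g_k^{-1}\Big).
$$

The measure $\mu$ belongs to the *Steklov class* if $\mu\ge am$ for some $a>0$. A singular part is allowed.

**Theorem 1.** *If $\mu\ge am$ and $\mu_{-1}\ge bm$ with $a,b>0$, then*

$$
[e^{2s}]\le\frac{16}{(ab)^2}.
$$

### Previous work

The finiteness of $[e^{2s}]$ under these hypotheses is the main theorem of Bessonov [1]. His proof expresses the derivatives of all orders of the reproducing kernels as multiple sums over discrete simplices. It estimates these sums by Jensen's inequality and Stirling's formula, and then matches the order of the derivative to the interval. I know of no other published proof.

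Bessonov also proved analogues for canonical systems. The proof in [2] uses derivatives of all orders in a similar way. The proof in [3] needs only a uniform entropy bound on the spectral measure, but it relies on the Szegő theory for canonical systems begun by Bessonov and Denisov [4].

### What is new

The main contribution is the proof in Section 2. It replaces all the estimates just described by one application of the triangle inequality (Step 3), and it treats every interval in the same way. It uses no derivatives, no asymptotics and no form of Szegő's theorem. Apart from (1), it needs only one textbook fact about orthogonal polynomials, which is stated in Step 1.

The proof also gives a stronger theorem. By [1, Proposition 1], the hypotheses of Theorem 1 mean that $\mu=w\,dm$ with $w$, $1/w$ and the Hilbert transform of $w$ all bounded. The condition on the Hilbert transform turns out to be unnecessary, and the other two can be weakened.

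**Theorem 2.** *Let $\mu=w\,dm$ be a probability measure with $w(z)=w(\bar z)$.*

1. *If $0<c_1\le w\le c_2$, then $[e^{2s}]\le16(c_2/c_1)^2$.*
2. *If $w$ belongs to the Muckenhoupt class $A_2(\mathbb T)$, then $[e^{2s}]\le16\|P_+\|^4<\infty$, where $\|P_+\|$ is the norm of the Riesz projection on $L^2(w)$.*

Part 2 is a discrete counterpart of what [3] gives for $A_2$ weights on the line. Operator-theoretic descriptions of $A_2(\mathbb T)$ in terms of recurrence coefficients appear in [5, 6].

Section 4, which is not needed for either theorem, shows that the Steklov condition on $\mu$ alone does not suffice. This answers a question raised in [1, §3].

## 2. Proof of Theorem 1

Define two operators on polynomials:

$$
Bp=\frac{p(z)-p(0)}{z},\qquad Dp=\frac{p(z)-p(1)}{z-1}.
$$

Since $Dz^n=z^{n-1}+\dots+z+1$, we have $D=B+B^2+B^3+\cdots$. The sum is finite on each polynomial.

### Step 1. The powers of $B$ are bounded

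Let $F(z)=\int\frac{\xi+z}{\xi-z}\,d\mu(\xi)$ for $|z|<1$. The corresponding function for $\mu_{-1}$ is $1/F$ [8, Theorem 3.2.14]. Thus $\operatorname{Re}F$ and $\operatorname{Re}(1/F)$ are the Poisson integrals of $\mu$ and $\mu_{-1}$, and

$$
b\le\operatorname{Re}\frac1F\le\frac1{\operatorname{Re}F}.
$$

The Poisson integral of $\mu$ is therefore at most $1/b$, so $am\le\mu\le m/b$. Since $B$ is a contraction in the norm of $L^2(m)$, we obtain, with $M=(ab)^{-1/2}\ge1$,

$$
\|B^rp\|\le M\|p\|\qquad\text{for all polynomials }p\text{ and all }r\ge0. \tag{2}
$$

The remaining steps use only (1) and (2).

### Step 2. The matrix of $D$

Put

$$
u_k=\prod_{i<k}\frac{1-\alpha_i}{\rho_i},\qquad\text{so that}\qquad u_k^{-1}=\prod_{i<k}\frac{1+\alpha_i}{\rho_i}.
$$

Adding and subtracting the two recursions in (1) gives

$$
u_{k+1}^{-1}(\varphi_{k+1}+\varphi_{k+1}^*)=u_k^{-1}(z\varphi_k+\varphi_k^*),\qquad
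u_{k+1}(\varphi_{k+1}-\varphi_{k+1}^*)=u_k(z\varphi_k-\varphi_k^*).
$$

Write $z\varphi_k=\varphi_k+(z-1)\varphi_k$ and sum over $k<j$. The sums telescope:

$$
u_j^{-1}(\varphi_j+\varphi_j^*)=2+(z-1)\sum_{k<j}u_k^{-1}\varphi_k,\qquad
u_j(\varphi_j-\varphi_j^*)=(z-1)\sum_{k<j}u_k\varphi_k .
$$

Eliminating $\varphi_j^*$, we find that $\varphi_j(1)=u_j$ and

$$
D\varphi_j=\frac12\sum_{k<j}\Big(\frac{u_j}{u_k}+\frac{u_k}{u_j}\Big)\varphi_k. \tag{3}
$$

### Step 3. Restriction to an interval

Let $I$ be a set of $N$ consecutive nonnegative integers. For an operator $T$ on polynomials, let $T_I$ be the $N\times N$ matrix $(\langle T\varphi_j,\varphi_k\rangle)_{k,j\in I}$.

By (2), each matrix $(B^r)_I$ has operator norm at most $M$. If $r\ge N$, then $(B^r)_I=0$, because $\deg B^r\varphi_j\le j-N<k$ for all $j,k\in I$. Hence

$$
\|D_I\|\le\sum_{r=1}^{N-1}\|(B^r)_I\|\le(N-1)M.
$$

Consider the column vectors $x=(u_k)_{k\in I}$ and $y=(u_k^{-1})_{k\in I}$. By (3),

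$$
xy^{\mathsf T}+yx^{\mathsf T}=2\big(\mathrm{Id}+D_I+D_I^{\mathsf T}\big),
$$

so this matrix has norm at most $2+4(N-1)M\le4NM$. Writing $|\cdot|$ for the Euclidean norm, we get

$$
|x|^2|y|^2+N^2=x^{\mathsf T}\big(xy^{\mathsf T}+yx^{\mathsf T}\big)y\le4NM\,|x|\,|y|.
$$

Therefore $|x|\,|y|\le4NM$, that is,

$$
\Big(\sum_{k\in I}u_k^2\Big)\Big(\sum_{k\in I}u_k^{-2}\Big)\le16M^2N^2. \tag{4}
$$

### Step 4. From $u_k$ to $s_k$

Put

$$
t_k=2s_k+\log u_{k+1}^2=\sum_{i\le k}\Big(2\alpha_i-\log\frac{1+\alpha_i}{1-\alpha_i}\Big).
$$

The $i$-th term has absolute value

$$
\sum_{r\ge1}\frac{2|\alpha_i|^{2r+1}}{2r+1}\le\sum_{r\ge1}\frac{\alpha_i^{2r}}{r}=\log\rho_i^{-2}. \tag{5}
$$

The polynomial $B^n\varphi_n$ is the constant $\prod_{i<n}\rho_i^{-1}$, the leading coefficient of $\varphi_n$. By (2), this constant is at most $M$ for every $n$. Hence $|t_j-t_k|\le\log M^2$ for all $j,k$, and

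$$
e^{2s_j}e^{-2s_k}\le M^2\,u_{j+1}^{-2}\,u_{k+1}^2 .
$$

Sum this over $j,k\in I$ and apply (4) to the interval $I+1$. The result is

$$
[e^{2s}]\le16M^4. \tag{6}
$$

Since $M=(ab)^{-1/2}$, Theorem 1 follows. ∎

**Attribution.** The bound on $\operatorname{Re}F$ in Step 1 also appears in [1, §3], where it serves to restate the theorem. Step 4 is a quantitative form of the last step of Bessonov's proof. The two telescoped identities in Step 2 are the classical Christoffel–Darboux formula and its mixed version at the point $1$; see [8, §§2.2, 3.2]. The new idea is to write $D=\sum_{r\ge1}B^r$ and restrict to a diagonal block.

## 3. Proof of Theorem 2

Since $w(z)=w(\bar z)$, the moments of $\mu$ are real. Hence so are the coefficients of the polynomials $\varphi_k$ and the numbers $\alpha_k$. Steps 2–4 show that (2) implies (6), so it suffices to check (2).

In case 1, (2) holds with $M=(c_2/c_1)^{1/2}$, because $B$ is a contraction in the norm of $L^2(m)$.

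In case 2, the Riesz projection $P_+:\sum_{k\in\mathbb Z}d_kz^k\mapsto\sum_{k\ge0}d_kz^k$ is bounded on $L^2(w)$ by the Hunt–Muckenhoupt–Wheeden theorem [7]. We have $B^rp=P_+(z^{-r}p)$, and multiplication by $z^{-r}$ is an isometry of $L^2(w)$. So (2) holds with $M=\|P_+\|$. ∎

Theorem 2 covers, after normalization, all positive even step functions and the weights $|1-z|^\beta$ with $|\beta|<1$. The nonconstant weights of these two kinds do not satisfy the hypotheses of Theorem 1.

## 4. One Steklov condition is not enough

The remark in [1, §3] asks whether a Steklov measure with real coefficients can have $[e^{2s}]=\infty$. It can, even if it is absolutely continuous.

**Proposition 3.** *Let*

$$
w(e^{i\theta})=\frac{c}{|\theta|\log^2(10/|\theta|)},\qquad0<|\theta|\le\pi,
$$

*where $c$ is chosen so that $\mu=w\,dm$ is a probability measure. Then $\mu$ is in the Steklov class, its recurrence coefficients are real, and $[e^{2s}]=\infty$.*

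*Proof.* The weight is even and $a=\inf w>0$, which gives the first two claims.

Let $K_n=\sum_{k=0}^nu_k^2\ge1$ and $p_n=K_n^{-1}\sum_{k=0}^nu_k\varphi_k$. Then $p_n(1)=1$ and $\|p_n\|^2=1/K_n\le1$. The coefficients of $p_n$ are at most $a^{-1/2}$ in modulus, so $|p_n'|\le n^2a^{-1/2}$ on $\mathbb T$. Thus, for $n\ge1$, we have $|p_n|\ge1/2$ on the arc $|\theta|\le\delta_n:=\sqrt a/(2n^2)$. Integrating over this arc gives

$$
\frac1{K_n}\ge\frac{c}{4\pi\log(10/\delta_n)}.
$$

Hence $K_n=O(\log n)$.

Suppose that $[e^{2s}]<\infty$. The leading coefficient $\prod_{i<n}\rho_i^{-1}$ of $\varphi_n$ is at most $\|\varphi_n\|_{L^2(m)}\le a^{-1/2}$. By (5), the sequence $t_k$ is bounded, so $Q=[(u_{k+1}^2)_{k\ge0}]$ is finite. Put $L_n=K_n-1=\sum_{k=1}^nu_k^2$. The Cauchy–Schwarz inequality gives

$$
n^2\le(L_{2n}-L_n)\sum_{k=n+1}^{2n}u_k^{-2}\le(L_{2n}-L_n)\,\frac{4n^2Q}{L_n}.
$$

Thus $L_{2n}\ge(1+\frac1{4Q})L_n$, so $L_{2^j}$ grows exponentially in $j$. This contradicts $L_{2^j}=O(j)$. ∎

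## References

1. R. V. Bessonov, *On recurrence coefficients of Steklov measures*, Collect. Math. 69 (2018), no. 2; arXiv:1702.06904.
2. R. V. Bessonov, *Sampling measures, Muckenhoupt Hamiltonians, and triangular factorization*, Int. Math. Res. Not. (2018); arXiv:1603.07533.
3. R. V. Bessonov, *Wiener–Hopf operators admit triangular factorization*, arXiv:1805.08115.
4. R. V. Bessonov and S. A. Denisov, *A spectral Szegő theorem on the real line*, arXiv:1711.05671.
5. V. K. Dubovoy, B. Fritzsche and B. Kirstein, *Description of Helson–Szegő measures in terms of the Schur parameter sequences of associated Schur functions*, arXiv:1003.1670.
6. L. Golinskii, A. Kheifets, F. Peherstorfer and P. Yuditskii, *Scattering theory for CMV matrices: uniqueness, Helson–Szegő and strong Szegő theorems*, arXiv:1008.3284.
7. R. Hunt, B. Muckenhoupt and R. Wheeden, *Weighted norm inequalities for the conjugate function and Hilbert transform*, Trans. Amer. Math. Soc. 176 (1973), 227–251.
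8. B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory*, AMS Colloquium Publications 54, 2005.
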